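# A short proof that Bayesian games with nested information have equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobovic, Levy and Solan proved that every Bayesian game with nested information, finite action sets, bounded payoffs and Polish type spaces has a Bayesian equilibrium. We give a short proof from textbook facts. Their construction based on Mertens' measurable "measurable choice" theorem is replaced by one application of a Bolzano–Weierstrass property of martingales, which we prove in full. The proof works for arbitrary measurable type spaces.

## 1. Introduction

### The theorem

Each player $i\in\{1,\dots,n\}$ has a measurable type space $T_i$ and a nonempty finite action set $A_i$. The type profile $\omega=(t_1,\dots,t_n)$ is drawn from a probability measure $P$ on $\Omega=\prod_iT_i$, with the product σ-field $\mathcal F_0$. Put $A=\prod_iA_i$. Player $i$ has a bounded measurable payoff function $R_i:\Omega\times A\to\mathbb R$, extended multilinearly to mixed actions.

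A *strategy* of player $i$ is a measurable map $s_i:T_i\to\Delta(A_i)$. We write $R_i(s)$ for the random variable $R_i(\omega,s_1(t_1),\dots,s_n(t_n))$. A profile $s$ is a *Bayesian equilibrium* if, for every $i$ and every strategy $s_i'$,
$$E[R_i(s_i',s_{-i})\mid t_i]\le E[R_i(s)\mid t_i]\quad\text{a.s.}$$
Information is *nested* if there are measurable maps $\kappa_i:T_i\to T_{i+1}$ with $t_{i+1}=\kappa_i(t_i)$ a.s. for all $i<n$.

**Theorem 1.** *Every such game with nested information has a Bayesian equilibrium.*

### Previous results

Milgrom and Weber [10] proved existence when the prior is absolutely continuous with respect to the product of its marginals. Nested information need not satisfy this condition. With no condition on information, equilibria can fail to exist (Simon [13]), and so can approximate equilibria (Hellman [5]).

For Polish type spaces, Theorem 1 is the main theorem of Jacobovic, Levy and Solan [6], and theirs is the only earlier proof I know of. They first obtain approximate equilibria by discretizing belief hierarchies. They then define, for each player, a correspondence of cluster points of strategies and conditional payoffs, and construct mutually consistent selections, starting from the least informed player. This second step uses regular conditional distributions, the Kuratowski–Ryll-Nardzewski theorem, compactness of Aumann integrals, Fatou's lemma in several dimensions, and an extension of Mertens' theorem [9].

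### What is new

We keep the plan of passing to a pointwise limit of approximate equilibria, but assume none of the results just listed.

1. The whole limit step becomes a single application of a statement about martingales (Proposition 3). Both the measurability and the optimality of the limit strategies are read off from it.
2. Proposition 3 follows by iterating a conditional Fatou lemma (Lemma 4). That lemma is known [2, Proposition A.2], [3, Theorem 2], but the proofs there apply the unconditional multidimensional Fatou lemma on the fibres of a conditional distribution and then glue the results measurably. We give a direct proof, whose key step is that a nonzero polynomial has finitely many roots.
3. No topology on the type spaces is needed. This answers a question in the remark following Theorem 1 in the arXiv version of [6].

The approximation step (Proposition 2) is a shortened form of the one in [6], which is related to that of Shmaya and Solan [12]. Random subsequences are used as in Kabanov and Stricker [7]. In Lemma 4, the extreme point method is Lindenstrauss's [8], the unconditional case is in Artstein [1], and the event $B$ plays the role of the conditional atoms in Dynkin and Evstigneev [4].

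Besides basic measure theory, we use only the following facts.

* Every finite game has a mixed equilibrium (Nash [11]).
* Every point in the convex hull of $L\subseteq\mathbb R^d$ is a convex combination of $d+1$ points of $L$ (Carathéodory). In particular, $\operatorname{conv}L$ is compact if $L$ is.
* In a Hilbert space, every bounded sequence $(X_k)$ admits a convergent sequence $W_m\in\operatorname{conv}\{X_k:k\ge m\}$ (Mazur), and every nonempty bounded closed convex set has an extreme point (Krein–Milman).
* $[0,1]^{\mathbb N}$ is Borel isomorphic to $[0,1]$.

## 2. Proof of Theorem 1 from two propositions

Let $\mathcal F_i=\sigma(t_i,\dots,t_n)$ for $1\le i\le n$, so that
$$\mathcal F_0\supseteq\mathcal F_1\supseteq\dots\supseteq\mathcal F_n.$$
By nestedness, every measurable function of $(t_i,\dots,t_n)$ is a.s. equal to a measurable function of $t_i$. Hence $E[\,\cdot\mid t_i]=E[\,\cdot\mid\mathcal F_i]$ a.s., and we may regard the strategies of player $i$ as the $\mathcal F_i$-measurable maps $\Omega\to\Delta(A_i)$.

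For $b\in A_i$ and any measurable map $s:\Omega\to\prod_j\Delta(A_j)$, define the gain from deviating to $b$:
$$D_{i,b}(s)=R_i(b,s_{-i})-R_i(s).$$
Let $D(s)=(D_{i,b}(s))_{i,b}$. At each $\omega$, this vector is a continuous function of $s(\omega)$. The conditional gain from a deviation $s_i'$ is $\sum_b s_i'(b)\,E[D_{i,b}(s)\mid\mathcal F_i]$. So it suffices to find a strategy profile $s$ with
$$E[D_{i,b}(s)\mid\mathcal F_i]\le0\quad\text{a.s., for all } i \text{ and } b\in A_i.\tag{1}$$

**Proposition 2.** *For every $\varepsilon>0$ there is a strategy profile $s$ with $E[D_{i,b}(s)\mid\mathcal F_i]\le\varepsilon$ a.s. for all $i$ and $b\in A_i$.*

Call a sequence of random vectors *bounded* if all its terms take values in one compact cube of $\mathbb R^d$. For a σ-field $\mathcal G$, a *$\mathcal G$-subsequence* is a sequence $\sigma_1<\sigma_2<\cdots$ of $\mathcal G$-measurable random positive integers. We write $X_{\sigma_k}$ for the map $\omega\mapsto X_{\sigma_k(\omega)}(\omega)$.

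The next proposition holds for any σ-fields $\mathcal F_0\supseteq\dots\supseteq\mathcal F_n$. It says that a bounded sequence of martingales with a fixed finite horizon converges, along a random subsequence, to a martingale.

**Proposition 3.** *Let $(X_k)$ be a bounded sequence of $\mathcal F_0$-measurable random vectors, and put $X_k^i=E[X_k\mid\mathcal F_i]$. There are an $\mathcal F_0$-subsequence $(\sigma_k)$ and a bounded $\mathcal F_0$-measurable random vector $Z$ such that*
$$X^i_{\sigma_k}\to E[Z\mid\mathcal F_i]\quad\text{a.s., for } i=0,\dots,n.$$

Note that in $X^i_{\sigma_k}$ the random index is substituted after the conditional expectation is taken.

**Proof of Theorem 1.** Let $s^k$ be given by Proposition 2 with $\varepsilon=1/k$. Apply Proposition 3 to
$$X_k=(s^k,D(s^k)).$$
The case $i=0$ shows that $s^{\sigma_k}$ converges a.s. to some measurable $s:\Omega\to\prod_j\Delta(A_j)$. By continuity, $Z=(s,D(s))$ a.s.

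Fix $i\ge1$ and $b\in A_i$. Outside a single null set we have, for all $m$,
$$E[s_i^m\mid\mathcal F_i]=s_i^m,\qquad E[D_{i,b}(s^m)\mid\mathcal F_i]\le 1/m.$$
The left-hand sides are components of $X^i_m$. Substitute $m=\sigma_k(\omega)$ and let $k\to\infty$ to obtain
$$E[s_i\mid\mathcal F_i]=s_i,\qquad E[D_{i,b}(s)\mid\mathcal F_i]\le0\qquad\text{a.s.}$$
The first relation says that $s_i$ is a strategy, after a change on a null set. The second is (1). ∎

## 3. Proof of Proposition 2

For $i=1,\dots,n$ in turn, we choose a finite partition $\Pi_i$ of $\Omega$ into sets of $\mathcal F_i$. Let $\mathcal C_i=\Pi_1\vee\dots\vee\Pi_{i-1}$ be the common refinement of the partitions already chosen, with $\mathcal C_1=\{\Omega\}$. Take bounded versions of the finitely many $\mathcal F_i$-measurable variables
$$w^i_{a,C}=E[R_i(a)\mathbf 1_C\mid\mathcal F_i],\qquad a\in A,\ C\in\mathcal C_i.$$
By cutting their ranges into short intervals, choose $\Pi_i$ so that each of them varies by at most $\varepsilon/(|A|\,|\mathcal C_i|)$ on each cell of $\Pi_i$.

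Put $\mathcal H_i=\Pi_i\vee\dots\vee\Pi_n$. Its cells belong to $\mathcal F_i$, because the σ-fields are nested. Consider the finite game in which player $i$ chooses an action for each cell of $\mathcal H_i$ and receives her ex ante expected payoff. Take a mixed equilibrium. On each cell of $\mathcal H_i$, let $s_i$ be the distribution of the action chosen for that cell. Then $s_i$ is a strategy in the original game. Since switching to $b$ on one cell is not profitable,
$$E[\mathbf 1_HD_{i,b}(s)]\le0\qquad(H\in\mathcal H_i,\ b\in A_i).\tag{2}$$

Fix $i$, $b$, and $H\in\mathcal H_i$ with $P(H)>0$. We have
$$D_{i,b}(s)=\sum_{a\in A}q_aR_i(a),\qquad q_a=\big(\mathbf 1_{\{a_i=b\}}-s_i(a_i)\big)\prod_{j\ne i}s_j(a_j)\in[-1,1].$$
For $C\in\mathcal C_i$, the set $C\cap H$ is either empty or a cell of $\Pi_1\vee\dots\vee\Pi_n$. So $q_a$ equals a constant $q_{a,C}\in[-1,1]$ on it. As $H\in\mathcal F_i$, it follows that
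$$E[D_{i,b}(s)\mid\mathcal F_i]=\sum_{a\in A}\sum_{C\in\mathcal C_i}q_{a,C}\,w^i_{a,C}\quad\text{a.s. on }H.$$
The right-hand side varies by at most $\varepsilon$ on $H$, and by (2) its average over $H$ is at most $0$. Hence it is at most $\varepsilon$ on $H$. ∎

## 4. Proof of Proposition 3

### Random subsequences

We need four elementary facts, valid for any sub-σ-field $\mathcal G$.

**(a)** *If $(X_k)$ is bounded, $Y_k=E[X_k\mid\mathcal G]$, and $(\sigma_k)$ is a $\mathcal G$-subsequence, then $E[X_{\sigma_k}\mid\mathcal G]=Y_{\sigma_k}$ a.s.*

Indeed, the identity holds on each event $\{\sigma_k=m\}\in\mathcal G$.

**(b)** *If $Z,X_1,X_2,\dots$ are $\mathcal G$-measurable, there is a $\mathcal G$-subsequence with $X_{\sigma_k}\to Z$ wherever $Z$ is a cluster point of $(X_k)$.*

On the event $\{\liminf_k|X_k-Z|=0\}$, let $\sigma_k$ be the least $m>\sigma_{k-1}$ with $|X_m-Z|<1/k$, where $\sigma_0=0$. Elsewhere let $\sigma_k=k$.

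**(c)** *Countably many bounded sequences of $\mathcal G$-measurable random vectors converge everywhere along a common $\mathcal G$-subsequence.*

Enumerate their real coordinates. Apply (b) to each in turn, with $Z$ its lower limit along the current subsequence. Then take the diagonal subsequence.

**(d)** *Let $U$ be a nonempty compact subset of a Euclidean space. If a real function $\phi(\omega,u)$ is $\mathcal G$-measurable in $\omega$ and continuous in $u\in U$, then it has a $\mathcal G$-measurable minimizer $u(\omega)$.*

Fix a dense sequence in $U$. The minimum is the infimum over this sequence, so it is measurable. Let $u_k(\omega)$ be the first point of the sequence at which $\phi(\omega,\cdot)$ is within $1/k$ of its minimum. Take the limit of $(u_k)$ along a subsequence given by (c).

### Two σ-fields

**Lemma 4.** *Let $\mathcal G\subseteq\mathcal F$, and let $(X_k)$ be a bounded sequence of $\mathcal F$-measurable random vectors with $E[X_k\mid\mathcal G]\to Y$ a.s. Then, along some $\mathcal F$-subsequence, $(X_k)$ converges a.s. to an $\mathcal F$-measurable $Z$ with $E[Z\mid\mathcal G]=Y$ a.s.*

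**Proof.** Let $Q\subset\mathbb R^d$ be a cube containing all values of the $X_k$. Since $Q^{\mathbb N}$ is Borel isomorphic to $[0,1]$, we can write $X_k=f_k(\xi)$, with one $\mathcal F$-measurable $\xi:\Omega\to[0,1]$ and Borel maps $f_k:[0,1]\to Q$.

*Step 1: make the sequence converge wherever $\xi$ can be guessed from $\mathcal G$.* Call a $\mathcal G$-measurable map $\eta:\Omega\to[0,1]$ a *guess*. Choose a countable family of guesses $(\eta_m)$ that maximizes the probability of
$$B=\bigcup_m\{\xi=\eta_m\}.$$
The maximum is attained, by the union of a maximizing sequence of families. By maximality,
$$P(\{\xi=\eta\}\setminus B)=0\quad\text{for every guess }\eta.\tag{3}$$
By (c), there is a $\mathcal G$-subsequence along which $(f_k(\eta_m))_k$ converges for every $m$. Along it, $(X_k)$ converges on $B$. By (a), passing to this subsequence preserves the hypothesis $E[X_k\mid\mathcal G]\to Y$. So, keeping $\xi$ and $B$ fixed, we may assume that $(X_k)$ converges on $B$.

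*Step 2: solve the convexified problem.* Let $L(\omega)$ be the set of cluster points of $(X_k(\omega))$. It is nonempty and compact, and it is a singleton on $B$. The set
$$K=\{W\in L^2(\mathcal F;\mathbb R^d):\ W\in\operatorname{conv}L\text{ a.s.},\ \ E[W\mid\mathcal G]=Y\text{ a.s.}\}$$
is bounded and convex. It is closed, because conditional expectation is continuous on $L^2$ and every $L^2$-convergent sequence has an a.s. convergent subsequence.

To see that $K$ is nonempty, take $W_m\in\operatorname{conv}\{X_k:k\ge m\}$ converging to some $W$ in $L^2$ and, after passing to a subsequence, a.s. Then $E[W_m\mid\mathcal G]\to Y$ a.s., and at every $\omega$
$$\operatorname{dist}(W_m,\operatorname{conv}L)\le\sup_{k\ge m}\operatorname{dist}(X_k,L)\to0.$$
Hence $W\in K$.

Let $Z$ be an extreme point of $K$. By (b), it remains only to show that $Z\in L$ a.s.

*Step 3: find directions in which $Z$ can move.* By Carathéodory's theorem, almost surely
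$$Z=\sum_{j=0}^d\lambda_jx_j,\qquad x_j\in L,\quad\lambda_j\ge0,\quad\sum_j\lambda_j=1.$$
The $\lambda_j$ and $x_j$ can be taken $\mathcal F$-measurable. To see this, apply (d) on $\Delta(\{0,\dots,d\})\times Q^{d+1}$ to the function
$$\Big|Z-\sum_j\lambda_jx_j\Big|+\sum_j\liminf_k|X_k-x_j|,$$
which is continuous in $(\lambda,x)$ and vanishes exactly at such representations.

Fix $j$ and put $h=\lambda_j(x_j-Z)$. Almost surely,
$$Z+\theta h\in\operatorname{conv}L\quad\text{for all }\theta\in[-1,1].\tag{4}$$
Indeed, $Z+\theta h$ has weight $\lambda_j(1+\theta(1-\lambda_j))$ on $x_j$ and weight $\lambda_l(1-\theta\lambda_j)$ on $x_l$ for $l\ne j$. These weights are nonnegative and sum to $1$.

*Step 4: perturb by a polynomial.* At each $\omega$, the $d+1$ vectors $v_l=E[\xi^lh\mid\mathcal G]\in\mathbb R^d$, $l=0,\dots,d$, are linearly dependent. Applying (d) to $|\sum_lc_lv_l|$ on $\{c:\sum_l|c_l|=1\}$ gives $\mathcal G$-measurable $c_0,\dots,c_d$ with
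$$\sum_l|c_l|=1,\qquad\sum_lc_lv_l=0.$$
The random polynomial $p(u)=\sum_lc_lu^l$ therefore satisfies $|p(\xi)|\le1$ and $E[p(\xi)h\mid\mathcal G]=0$. By (4), both $Z+p(\xi)h$ and $Z-p(\xi)h$ lie in $K$. Since $Z$ is extreme,
$$p(\xi)\,h=0\quad\text{a.s.}\tag{5}$$

For each closed interval $I\subseteq[0,1]$ with rational endpoints, (d) gives a guess $\eta_I$ that minimizes $|p|$ on $I$. At every $\omega$, the polynomial $p$ is nonzero and so has finitely many roots. Thus each root in $[0,1]$ is the only root in some $I$, and it equals $\eta_I(\omega)$. It follows that
$$\{p(\xi)=0\}\subseteq\bigcup_I\{\xi=\eta_I\}.$$
By (3), $p(\xi)\ne0$ a.s. outside $B$. So (5) gives $h=0$ a.s. outside $B$. On $B$ the set $L$ is a singleton, so $h=0$ a.s. there too.

We have shown that $\lambda_j(x_j-Z)=0$ a.s. for every $j$. At each $\omega$ some $\lambda_j$ is positive, so $Z\in L$ a.s. ∎

### Iteration

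**Proof of Proposition 3.** Take versions of all the $X_k^i$ with values in one cube. We show, by downward induction on $i$, that there is an $\mathcal F_i$-subsequence $(\sigma_k)$ with the following two properties.

* For each $j\ge i$, the sequence $X^j_{\sigma_k}$ converges a.s. to a bounded $\mathcal F_j$-measurable vector $Z^j$.
* $E[Z^{j-1}\mid\mathcal F_j]=Z^j$ a.s. for each $j>i$.

For $i=n$ this is (c). Suppose it holds for some $i\ge1$. The vectors $X^{i-1}_{\sigma_k}$ are $\mathcal F_{i-1}$-measurable. By (a) and the tower property,
$$E[X^{i-1}_{\sigma_k}\mid\mathcal F_i]=X^i_{\sigma_k}\to Z^i\quad\text{a.s.}$$
Lemma 4 gives a further subsequence, now $\mathcal F_{i-1}$-measurable, along which these vectors converge a.s. to some $Z^{i-1}$ with $E[Z^{i-1}\mid\mathcal F_i]=Z^i$. The convergences already obtained are pointwise, so they persist along this subsequence. This completes the induction.

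Finally, take $Z=Z^0$. The tower property gives $Z^i=E[Z\mid\mathcal F_i]$ a.s. for all $i$. ∎

The proof of Theorem 1 is now complete.

## 5. Two remarks

**Different priors and integrable payoffs.** The extension to different priors is noted in the discussion section of [6]. It follows from Theorem 1 by a change of measure, which also covers unbounded payoffs.

Suppose player $i$ has her own prior $P_i$, each $R_i(a)$ is $P_i$-integrable, and the same relations $t_{j+1}=\kappa_j(t_j)$ hold a.s. under every $P_i$. Let $P$ be the probability measure proportional to
$$\sum_i\Big(1+\sum_{a\in A}|R_i(a)|\Big)P_i,$$
and let $\rho_i=dP_i/dP$. For suitable versions of $\rho_i$, the payoffs $\rho_iR_i$ are bounded. Theorem 1, applied with these payoffs and the prior $P$, gives a profile $s$ such that
$$\int_FD_{i,b}(s)\,dP_i=\int_F\rho_iD_{i,b}(s)\,dP\le0\qquad\text{for all }F\in\sigma(t_i).$$
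Thus $s$ is a Bayesian equilibrium of the original game.

**Finite action sets.** Finiteness is used in Proposition 2, and again to make $X_k$ finite-dimensional for the linear dependence in Step 4. The argument does not settle the question in [6] about compact action sets.
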